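\documentclass[aps,twocolumn,prl]{revtex4-2}

\usepackage{bm,amssymb,amsmath}

\newcommand{\f}[1]{\bm{#1}}
\newcommand{\ord}{{\cal O}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\title{Ultimate limits of classical and non-classical light
for detecting vacuum non-linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-classical light in the signal mode can make the vacuum non-linearity
of quantum electrodynamics (QED) easier to detect.
Here we determine how far a single-pass all-optical experiment can go if
the beam geometry and the quantum state of all modes, including the pump,
are arbitrary.
The basis is a sharp inequality for the Euler-Heisenberg action of free
Maxwell fields.
For $N$ photons in a given frequency band, it limits the number of dark-field
signal photons to $M^2N^3$, with an explicit constant $M$.
For large $N$, the best quantum state exceeds the best classical Fisher
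information by exactly the inverse of the photon loss, while the
lossless limit is $M^2N^4$.
All bounds are approached by two weakly focused, counter-propagating,
narrow-band beams.
\end{abstract}


\maketitle

\paragraph{Introduction}

In QED, virtual particles of mass $m$ and charge $q$ couple light to light.
Far below the critical field $m^2/q$ (we set $\hbar=c=\varepsilon_0=1$),
this coupling is governed by the single constant
$\xi=q^4/(360\pi^2m^4)\approx3.5\times10^{-29}~{\rm eV}^{-4}$
\cite{HE}.
It is so small that laboratory searches with macroscopic fields have
so far produced only upper bounds \cite{Fedotov,PVLAS,Matheron}.

Much work has therefore gone into the design of the laser fields.
Examples are three-beam collisions \cite{Lundstrom}, optimized two-beam
collisions and numerical searches within families of pulses
\cite{GKK,Valial}, dipole pulses \cite{Dipole}, and resonators
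\cite{Mehdi,Arakcheev}.
Each of these studies treats a specific class of geometries.

Ahmadiniaz, Kohlf\"urst, Shaisultanov and Sch\"utzhold \cite{AKSS}
recently examined another resource, the initial quantum state of the
signal mode.
For a classical pump, they found that squeezing amplifies the signal, and
they estimated that a photon loss $\epsilon$ limits the useful gain to
$\ord(1/\epsilon)$.
Their all-optical estimate leaves the geometrical factors open.

Below, we optimize over geometry and quantum state together.
The factor $1/\epsilon$ is the known optimum for linear interferometers
\cite{Escher,DBS}.
The scalings $N^3$ and $N^4$ are known from non-linear metrology
\cite{Boixo}, where loss has also been studied \cite{Zwierz,Czajkowski},
and they were obtained for QED in specific cavity modes in
Ref.~\cite{Mehdi}.
What is new, to our knowledge, is the sharp inequality~\eqref{action}
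for arbitrary free fields and the resulting limits \eqref{dark},
\eqref{classical}, \eqref{lossy} and \eqref{lossless},
including their constants.

\paragraph{Formalism}

The lowest-order interaction and its action are
\begin{equation}
\label{EH}
{\cal L}_{\rm int}=\xi\left[(\f E^2-\f B^2)^2+7(\f E\cdot\f B)^2\right],
\quad
W=\int d^4x\,{\cal L}_{\rm int}.
\end{equation}
To first order in $\xi$, we evaluate $W$ on free fields.
Their amplitudes are taken to be smooth, with compact support away from
$\f k=0$.
Processes that change the photon number have no phase space.
Hence $W(\alpha)$ is quadratic both in the mode amplitudes $\alpha_j$
and in their conjugates.
With $\partial_j=\partial/\partial\alpha_j^*$, a classical background
displaces mode $j$ by ${\mathfrak A}_j=i\partial_jW$
\cite{KS,AKSS}.
Since $\sum_j\alpha_j^*\partial_jW=2W$, the part of this signal
orthogonal to the background is $iV$, where
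\begin{equation}
\label{V}
V_j=\partial_jW-2W\alpha_j/|\alpha|^2 .
\end{equation}

For quantum light, we consider any finite set of $d\geq2$ modes with
frequencies in the band $[\omega-\Delta,\omega]$.
It comprises all prepared and detected light: pump, probe, idlers and
local oscillators.
Because no outside phase reference remains, the input state commutes with
the total photon number $\hat n$.
We impose $\langle\hat n^4\rangle\leq N^4$, since a constraint on the mean
alone would reward arbitrarily rare and bright pulses.

All modes pass a loss with transmission $\eta_1$, then the interaction
$\exp\{i\lambda\hat W\}$ with $\hat W=\no{W(\hat a)}$, and then a loss with
transmission $\eta_2$.
Afterwards, any measurement is allowed.
We write $\eta=\eta_1\eta_2>0$ and $\epsilon=1-\eta$.
QED corresponds to $\lambda=1$.
In the small-signal limit, detectability is measured by the quantum Fisher
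information of the output state $\hat\varrho$ at $\lambda=0$ \cite{BC},
\begin{equation}
\label{QFI}
{\cal F}=\sup_{\hat X=\hat X^\dagger}
\left(2\,{\rm Tr}\,\hat X\partial_\lambda\hat\varrho
-{\rm Tr}\,\hat X^2\hat\varrho\right).
\end{equation}
After $R$ shots, an unbiased estimate of $\lambda$ has variance at least
$1/(R{\cal F})$.

We use three consequences of Eq.~\eqref{QFI}.
First, $\cal F$ is convex in the pair
$(\hat\varrho,\partial_\lambda\hat\varrho)$.
Second, ${\cal F}\geq(\partial_\lambda\langle\hat J\rangle)^2/{\rm Var}\,\hat J$
for every observable $\hat J$.
Third, let $\Psi$ be a pure state of the detected and the lost modes.
Any Hermitian $\hat h$ acting on the lost modes commutes with $\hat X$,
so the Cauchy-Schwarz inequality gives \cite{Escher}
\begin{equation}
\label{purification}
{\cal F}\leq4\,\|(\hat W-\hat h)\Psi\|^2 .
\end{equation}

For a given set of modes, we finally define
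\begin{equation}
\mu=\max_{|\alpha|=1}|V|,\quad
w_+=\max_{|\alpha|=1}W,\quad
w_-=\min_{|\alpha|=1}W.
\end{equation}
The symbol $\simeq$ denotes equality to leading order for $N\to\infty$
with the modes and transmissions held fixed.

\paragraph{Classical background field}

Let a free field have the energy spectrum $G^2(\nu)=d{\cal E}/d\nu$,
with $G\geq0$ and $G=0$ for $\nu>\omega$.
The transform-limited pulse with this spectrum has the power
\begin{equation}
P(\tau)=\frac1{2\pi}\left|\int d\nu\,G(\nu)e^{-i\nu\tau}\right|^2
\end{equation}
at time $\tau$.
Our central result, proved in the first Appendix, is
\begin{equation}
\label{action}
0\leq W\leq\frac72\,\xi\,\omega\int d\tau\,P^2(\tau).
\end{equation}
It holds for any number of beams and for any focusing, polarization,
chirp or delay.
No paraxial approximation is involved.

For $N$ photons in the band, we put $G^2=\nu g^2$ with $\|g\|_2^2=N$.
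Plancherel's theorem gives
$2\pi\int d\tau\,P^2=\|G*G\|_2^2\leq\omega^2\kappa\Delta N^2$.
Here $\kappa$ is the supremum of $\|\chi*\chi\|_2^2$ over functions
$\chi$ on the unit interval with $\|\chi\|_2=1$.
A flat profile and Young's inequality show $2/3\leq\kappa\leq1$,
and the known numerical value is $\kappa\approx0.687$ \cite{GRR}.
Consequently,
\begin{equation}
\label{M}
0\leq W\leq MN^2,
\qquad
M=\frac{7\kappa}{4\pi}\,\xi\,\omega^3\Delta .
\end{equation}

\paragraph{Vacuum state}

We begin with signal modes that are initially empty.
Let $|\alpha|^2=N$, and let $f$ be a normalized mode in the band that is
orthogonal to $\alpha$.
Along the circle $\alpha\cos\vartheta+\sqrt N f\sin\vartheta$, the function
$W-MN^2/2$ is a real trigonometric polynomial of degree at most four.
By Eq.~\eqref{M}, its modulus is at most $MN^2/2$.
Bernstein's inequality states that such a polynomial obeys
$\max|p'|\leq4\max|p|$, so that $|dW/d\vartheta|\leq2MN^2$.
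At $\vartheta=0$, this derivative equals
$2\sqrt N\,{\rm Re}\sum_jf_j^*V_j$.
Optimizing over $f$ yields
\begin{equation}
\label{dark}
N_{\rm signal}=|V|^2\leq M^2N^3 .
\end{equation}
This bounds the total emission into all modes of the band that are
orthogonal to the background.
In particular, $\mu\leq M$ for every set of modes.

\paragraph{Squeezed state}

Let mode $0$ be a pump shape that attains $\mu$, and let mode $1$ point
along the corresponding $V$.
We send a coherent state with $N-o(N)$ photons into mode $0$ and a
squeezed vacuum with fixed parameter $\zeta\geq0$ into mode $1$.
As in Caves' scheme \cite{Caves}, we measure
$\hat J=i(\hat a_1^\dagger\hat a_0-\hat a_0^\dagger\hat a_1)$ at the output.
The interaction, the loss and $\hat J$ are invariant under a common phase
shift.
Averaging over that phase, as our model requires, thus has no effect,
and we may take the pump amplitude to be positive.

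To leading order, the interaction shifts $\hat a_1$ by
$i\lambda\mu(\eta_1N)^{3/2}$.
If the quadrature $i(\hat a_1^\dagger-\hat a_1)$ is the squeezed one,
we obtain
\begin{equation}
\partial_\lambda\langle\hat J\rangle\simeq2\eta_1^2\eta_2\mu N^2,
\quad
{\rm Var}\,\hat J\simeq\eta N(\epsilon+\eta e^{-2\zeta}),
\end{equation}
and therefore
\begin{equation}
\label{squeezed}
{\cal F}\geq
\frac{4\eta_1^3\eta_2\,\mu^2N^3}{\epsilon+\eta e^{-2\zeta}}\,[1-o(1)].
\end{equation}
The pump acts as the local oscillator here, so the second squeezing stage
of Ref.~\cite{AKSS} is not needed.

\paragraph{Coherent state}

Without squeezing, Eq.~\eqref{squeezed} is the best that classical light
can do:
\begin{equation}
\label{classical}
\sup_{\rm classical}{\cal F}\simeq4\eta_1^3\eta_2\,\mu^2N^3
\leq4\eta_1^3\eta_2\,M^2N^3 .
\end{equation}
Indeed, a classical input is a mixture of phase-averaged coherent states,
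and by convexity it suffices to bound one of them.
Its output commutes with the detected photon number $\hat n_{\rm out}$.
We may thus subtract any multiple of $\hat n_{\rm out}$ from $\hat W$
without changing $\partial_\lambda\hat\varrho$.
After that, convexity lets us apply Eq.~\eqref{purification} to each
phase separately.

Writing $\hat a=\sqrt{\eta_1}\,\alpha+\delta\hat a$, we have
\begin{equation}
\hat W\Psi=\Big[\eta_1^2W+\eta_1^{3/2}\sum_j\delta\hat a_j^\dagger\,
\partial_jW\Big]\Psi+\ord(|\alpha|^2),
\end{equation}
where the remainder contains two excitations.
The operator $\delta\hat a^\dagger$ is
$\sqrt{\eta_2}\,\delta\hat a^\dagger_{\rm out}$ plus a part that acts on
the lost modes.
A suitable $\hat h$ cancels this part and the constant, while the multiple
of $\hat n_{\rm out}$ cancels the component of $\partial W$ along $\alpha$.
This leaves
${\cal F}\leq4\eta_1^3\eta_2|V|^2+\ord(|\alpha|^4)$.
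Now $|V|\leq\mu|\alpha|^3$, and the mixture obeys
$\langle|\alpha|^8\rangle\leq\langle\hat n^4\rangle\leq N^4$.
Equation~\eqref{classical} follows.

\paragraph{Arbitrary states}

One might hope to gain more from non-Gaussian light or from entangling
pump and probe.
The second Appendix excludes this for every fixed loss $\epsilon>0$.
Together with Eq.~\eqref{squeezed} for large $\zeta$, it gives
\begin{equation}
\label{lossy}
\sup_{\rm all~states}{\cal F}\simeq
\frac{4\eta_1^3\eta_2\,\mu^2N^3}{\epsilon}
\leq\frac{4\eta_1^3\eta_2\,M^2N^3}{\epsilon}\,.
\end{equation}
For every set of modes with $\mu>0$, the largest quantum gain is thus exactly
$1/\epsilon$.
The estimate made in Ref.~\cite{AKSS} for one scheme is in fact a limit on
all states of pump and probe, and its coefficient is one.

Without loss, the same Appendix shows
\begin{equation}
\label{lossless}
\sup_{\rm all~states}{\cal F}\simeq(w_+-w_-)^2N^4\leq M^2N^4 .
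\end{equation}
This is $N/4$ times the bound~\eqref{classical} for $\eta=1$.

\paragraph{Two-beam set-up}

It remains to show that the constants cannot be lowered.
We choose a smooth profile $\chi\geq0$ that nearly attains $\kappa$.
With $\f n=\f k/|\f k|$, let the mode $f_1$ have an amplitude proportional to
\begin{equation}
\chi\big([\omega-|\f k|]/\Delta\big)\exp\{-\f n_\perp^2/\theta^2\},
\end{equation}
cut off smoothly to $n_z>0$ and polarized along the transverse projection
of $\f e_x$.
The mode $f_2$ is its counterpart with $n_z<0$ and polarization $\f e_y$.
We consider $\alpha=\sqrt N(f_1\cos\vartheta+f_2\sin\vartheta)$ in the limit
\begin{equation}
\label{limit}
\theta\to0,\qquad\Delta/(\omega\theta^2)\to0 .
\end{equation}

In the variables $\omega\theta\f x_\perp$, $\omega\theta^2z$ and
$\Delta\tau$, the normalized envelopes converge uniformly on compact sets
to Gaussian beams with a common focus.
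Their powers are $P_1=P\cos^2\vartheta$ and $P_2=P\sin^2\vartheta$.
The limiting fields are $\f E=E_1\f e_x+E_2\f e_y$ and
$\f B=E_1\f e_y+E_2\f e_x$, so that ${\cal L}_{\rm int}=28\xi E_1^2E_2^2$.
The fast carrier oscillations average this to $28\xi I_1I_2$, with the
intensities
\begin{equation}
I_j=\frac{2P_j}{\pi w^2}\,e^{-2\f x_\perp^2/w^2},
\quad
w^2=w_0^2+\frac{4z^2}{\omega^2w_0^2}\,.
\end{equation}
Their overlap is $\int d^3x\,I_1I_2=\omega P_1P_2/2$.
Because ${\cal L}_{\rm int}\geq0$, we may restrict the integral to a compact
set, take the limit and then enlarge the set.
This shows that $W$ is asymptotically at least
\begin{equation}
\label{twobeam}
14\xi\omega\int d\tau\,P_1P_2
=\frac72\,\xi\omega\sin^2(2\vartheta)\int d\tau\,P^2 .
\end{equation}
The refined bound~\eqref{refined} in the Appendix supplies the matching
upper limit, since the mean propagation direction tends to
$\f e_z\cos2\vartheta$.

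Hence the factor $7/2$ in Eq.~\eqref{action} is sharp, and
$W/(MN^2)\to\sin^2(2\vartheta)$ as $\chi$ becomes optimal.
The angles $\vartheta=\pi/4$ and $\vartheta=0$ give $w_+/M\to1$ and
$w_-/M\to0$.
Pointwise convergence of trigonometric polynomials of fixed degree implies
convergence of their derivatives, so $\vartheta=\pi/8$ gives $\mu/M\to1$.
The bounds \eqref{dark}, \eqref{classical}, \eqref{lossy} and
\eqref{lossless} are therefore all sharp in the limit~\eqref{limit}.

In the presence of loss, the optimum can be built as a Mach-Zehnder
interferometer with splitting ratio
$\cos^2(\pi/8):\sin^2(\pi/8)\approx85:15$.
Its arms traverse a common focus head-on with crossed polarizations,
and squeezed vacuum enters the unused input port.
Several of these ingredients have appeared separately.
The same population ratio is optimal for two-mode quadratic Hamiltonians
\cite{Boixo}.
The insensitivity of such collisions to the focusing, and the advantage of
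crossed polarizations, were noted in Refs.~\cite{Mehdi,Arakcheev}.
Our bounds show that no other free field in the band does better.

\paragraph{All-optical four-wave mixing}

For three-beam schemes, Ref.~\cite{AKSS} leaves open whether geometrical
factors can compensate the small prefactor of the amplitude.
Equation~\eqref{dark} bounds these factors, provided that the band contains
the three pump frequencies and the signal.
For $\omega=1.55$~eV and $\Delta=0.1$~eV, we get
$M\approx4.9\times10^{-30}$ and
\begin{equation}
N_{\rm signal}\lesssim1.6\times10^{-3}
\left(\frac{N\omega}{1~\rm J}\right)^3 .
\end{equation}
One signal photon per shot thus requires at least about $8.5$~J in total,
regardless of the peak intensity.
Even dipole pulses, which maximize the focal field at given power
\cite{Bassett}, obey this bound.

To reach ${\cal F}=1$ with $\eta_1=1$ and $\eta_2=0.9$, the leading-order
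limits demand about $5.6$~J of classical light or $2.6$~J of arbitrary light.
Without any loss, they demand about $0.1$~mJ.

\paragraph{Conclusions}

We have derived limits for the all-optical detection of the QED vacuum
non-linearity that cover both the geometry and the quantum state.
One constant $M$, fixed by the frequency band, controls the dark-field
signal as well as the classical, loss-limited and lossless sensitivities.
For any fixed loss and large photon number, a coherent pump with one
squeezed mode is optimal.

The results concern a single pass of free waves, to first order in $\xi$,
with equal loss in all modes.
Static magnetic and Coulomb backgrounds are not covered, and neither is
coherent accumulation over many passes in a resonator.
At finite $\Delta/\omega$, the bounds remain valid, but we have not
determined the exact supremum of $\mu$.
Coupling-independent noise added at the output, such as stray photons,
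can only lower $\cal F$.

\appendix

\section{Appendix: Bound on the action}

The lower bound in Eq.~\eqref{action} is evident from Eq.~\eqref{EH}.
For the upper bound, we borrow an idea from Foschi's proof of the sharp
scalar restriction inequality on the sphere \cite{Foschi}.
It consists in redistributing the integrand among the scattering channels
before applying the Cauchy-Schwarz inequality.
Here this has to be done with polarization and with unequal frequencies.

\paragraph{Helicity amplitudes}

With $\f F=\f E+i\f B$ and $\f F^2=\f F\cdot\f F$, we have
\begin{equation}
{\cal L}_{\rm int}=\frac\xi8
\left[11\,|\f F^2|^2-3\,{\rm Re}\,(\f F^2)^2\right].
\end{equation}
A free field decomposes as $\f F=\f F_++\f F_-^*$, where
\begin{equation}
\f F_\pm=\int\frac{d^3k}{(2\pi)^{3/2}}\,\sqrt{2\nu}\,
\f\varepsilon_\pm\alpha_\pm e^{-ikx},
\quad\nu=|\f k| .
\end{equation}
Keeping the terms with two incoming and two outgoing photons gives
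\begin{align}
W=\frac\xi8\int d^4x\,\Big\{
&11|\f F_+^2|^2+11|\f F_-^2|^2+44|\f F_+\cdot\f F_-^*|^2
\nonumber\\
&-6\,{\rm Re}\big[\f F_+^2\f F_-^{*2}+2(\f F_+\cdot\f F_-^*)^2\big]\Big\}.
\end{align}
Every polarization product that occurs here has the modulus
$(1-\f n_i\cdot\f n_j)/2$.

For $k_1+k_2=k_3+k_4$, we define
\begin{equation}
s=2k_1k_2,\quad t=2k_1k_4,\quad u=2k_1k_3,\quad v=t/s .
\end{equation}
These are non-negative and obey $s=t+u$, so $0\leq v\leq1$.
We write $|\alpha_+|=Ga/\nu^{3/2}$ and $|\alpha_-|=Gb/\nu^{3/2}$.
At each frequency, $\rho=a^2+b^2$ is then a probability density for the
direction $\f n$.
Taking moduli yields
\begin{align}
W\leq\frac{\xi}{128\pi^2}\int d\Gamma\,\big\{
&11s^2(a_1a_2a_3a_4+b_1b_2b_3b_4)
\nonumber\\
&+44t^2a_1b_2a_3b_4
\nonumber\\
&+(6s^2+12t^2)\,a_1a_2b_3b_4\big\},
\end{align}
with $d\Gamma=\delta^4(k_1+k_2-k_3-k_4)\prod_iG_i\,d\nu_i\,d\f n_i$.

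\paragraph{Crossing}

The exchange $3\leftrightarrow4$ maps $t\leftrightarrow u$ and $v\to1-v$.
It leaves the products of amplitudes in the first and third lines unchanged.
We use the identities
\begin{align}
s^2&=t^2(3-2v)+u^2(1+2v),
\nonumber\\
s^2+t^2+u^2&=2t^2(2-v)+2u^2(1+v),
\end{align}
whose two summands are swapped by this exchange.
They allow the replacements $s^2\to2t^2(3-2v)$ in the first line and
$6s^2+12t^2\to24t^2(2-v)$ in the third.

Next, we symmetrize under $(1\leftrightarrow4,\,2\leftrightarrow3)$,
which preserves $s$ and $t$.
This gives
\begin{equation}
\label{matrix}
W\leq\frac{\xi}{64\pi^2}\int d\Gamma\,t^2\,X^TKY ,
\end{equation}
where $X=(a_1a_4,b_1b_4,a_1b_4,b_1a_4)$,
$Y=(a_3a_2,b_3b_2,a_3b_2,b_3a_2)$ and
\begin{equation}
K=\begin{pmatrix}A&0&0&0\\0&A&0&0\\0&0&B&C\\0&0&C&B\end{pmatrix},
\quad
\begin{aligned}
A&=11(3-2v),\\
B&=11+(1-v)^2,\\
C&=6(2-v).
\end{aligned}
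\end{equation}
We have added $(1-v)^2$ to $B$, which can only increase the integral.
Since $B-C=v(4+v)\geq0$, the matrix $K$ is now positive semi-definite.
With $\ell=\nu_2\nu_3/(\nu_1\nu_4)$, it follows that
\begin{equation}
\label{CS}
X^TKY\leq\tfrac12\left(\ell\,X^TKX+\ell^{-1}\,Y^TKY\right).
\end{equation}

\paragraph{Angular integration}

Consider the first term at fixed frequencies and fixed $\f n_1,\f n_4$.
Let $p=|\f k_1-\f k_4|$ and $p_0=\nu_1-\nu_4=\nu_3-\nu_2$, so that
$t=p^2-p_0^2\leq p^2$.
Momentum conservation confines $\f k_2$ to a circle around the axis
$\f k_1-\f k_4$, and
\begin{equation}
\label{circle}
\int d\f n_2\,d\f n_3\,\delta^3(\f k_1+\f k_2-\f k_3-\f k_4)\,(\cdots)
=\frac{2\pi\,\overline{(\cdots)}}{\nu_2\nu_3p}\,.
\end{equation}
The bar is the average over the azimuth $\varphi$ relative to $\f k_1$.
The integral vanishes if $p>\nu_2+\nu_3$.
Otherwise, $c_1=(\nu_1+\nu_4)/p$ and $c_2=(\nu_2+\nu_3)/p$ are both at
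least one.

The components of $\f k_1$ and $\f k_2$ along the axis are $(p_0c_1+p)/2$ and
$(p_0c_2-p)/2$.
Their squared transverse components are $t(c_1^2-1)/4$ and $t(c_2^2-1)/4$.
Inserting them into $s$ gives
\begin{equation}
\frac2v=1+c_1c_2-\sqrt{(c_1^2-1)(c_2^2-1)}\,\cos\varphi .
\end{equation}
The averages of $(D-D'\cos\varphi)^{-1}$ and of its square are
$(D^2-D'^2)^{-1/2}$ and $D(D^2-D'^2)^{-3/2}$.
Here $D^2-D'^2=(c_1+c_2)^2$, and thus
\begin{align}
\overline v&=\frac{2}{c_1+c_2}=\frac{p}{\nu_1+\nu_2}=:y\leq1,
\nonumber\\
\overline{v^2}&=\frac{y^3}{2}(1+c_1c_2)\leq\frac y2(1+y^2),
\end{align}
where we used $c_1c_2\leq1/y^2$.
Hence $\overline A=11(3-2y)$, $\overline C=6(2-y)$ and
$\overline B\leq11+(1-y)^2(2+y)/2$.

We introduce the Stokes parameters $\sigma=(a^2-b^2)/\rho$ and
$\sigma'=2ab/\rho$, which satisfy $\sigma^2+\sigma'^2=1$.
They turn the quadratic form into
\begin{equation}
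X^T\overline KX=\frac{\rho_1\rho_4}{2}
\left[\overline A+\overline B+(\overline A-\overline B)\sigma_1\sigma_4
+\overline C\sigma_1'\sigma_4'\right].
\end{equation}
Because $|\sigma_1\sigma_4|+|\sigma_1'\sigma_4'|\leq1$, this is at most
$\rho_1\rho_4$ times the largest of $\overline A$, $\overline B$ and
$(\overline A+\overline B+\overline C)/2$.
For $0\leq y\leq1$, we have $y\overline A\leq99/8$, $y\overline B\leq12$ and
\begin{equation}
\frac y2(\overline A+\overline B+\overline C)
\leq14-(1-y)^2\Big[14-\frac{y(2+y)}4\Big]\leq14 .
\end{equation}
Therefore $X^T\overline KX\leq14\rho_1\rho_4(\nu_1+\nu_2)/p$.

We combine this with Eq.~\eqref{circle} and with
$t^2/p^2\leq t=2\nu_1\nu_4(1-\f n_1\cdot\f n_4)$.
The integral of $\ell t^2X^TKX$ over all four directions, including the
momentum delta function, is then at most
\begin{equation}
56\pi(\nu_1+\nu_2)(1-\f m_1\cdot\f m_4),
\end{equation}
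where $\f m(\nu)=\int d\f n\,\rho\,\f n$ is the mean direction at
frequency $\nu$.
The second term of Eq.~\eqref{CS} gives the same with
$\f m_2\cdot\f m_3$, and the two contributions agree after the frequency
integration.
Since $|\f m|\leq1$, we may use $\nu_1+\nu_2\leq2\omega$ to find
\begin{align}
W\leq\frac{7\xi\omega}{4\pi}\int\prod_i G_i\,d\nu_i\;
&\delta(\nu_1+\nu_2-\nu_3-\nu_4)
\nonumber\\
&\times(1-\f m_1\cdot\f m_4).
\end{align}
In the time domain, this reads
\begin{equation}
\label{refined}
W\leq\frac72\,\xi\omega\int d\tau\,P
\left[P-\frac1{2\pi}\Big|\int d\nu\,G\f m\,e^{-i\nu\tau}\Big|^2\right].
\end{equation}
Dropping the subtracted term proves Eq.~\eqref{action}.

\section{Appendix: Non-Gaussian states}

The input is a mixture of pure states $\psi$ with definite photon number $n$.
By convexity and $\langle\hat n^4\rangle\leq N^4$, it suffices to bound
$\cal F$ for these states.
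All remainders below are uniform in $\psi$.
Their constants depend only on the modes and the transmissions.

We use the Husimi density $Q(\alpha)$ of $\psi$.
It reproduces the expectation values of anti-normally ordered operators.
Under $Q$, the variable $|\alpha|^2$ is Gamma distributed with mean and
variance $n+d$.
Moreover, changing the ordering of a product of $k$ creation and $k$
annihilation operators alters its expectation value by $\ord(n^{k-1})$.

\paragraph{Lossless case}

These facts give $\langle\hat W\rangle=\int QW+\ord(n)$.
The spectrum of $\hat W$ on $n$ photons therefore lies between
$w_-n^2-\ord(n)$ and $w_+n^2+\ord(n)$.
Both ends are reached to this accuracy, because $n$ photons in a
normalized mode $f$ have $\langle\hat W\rangle=n(n-1)W(f)$.
For pure states, ${\cal F}=4\,{\rm Var}\,\hat W$.
Its maximum is the squared width of the spectrum, attained by an equal
superposition of the extremal eigenvectors \cite{Boixo}.
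This proves Eq.~\eqref{lossless}.

\paragraph{Lossy case}

The two losses mix each input mode $\hat b_j$ with two vacuum modes.
Suppressing the index $j$, we choose an orthonormal basis $\hat c,\hat r$ of
these vacuum modes such that the detected mode is
$\hat a_{\rm out}=\sqrt\eta\,\hat b+\sqrt\epsilon\,\hat c$.
The lost modes are then spanned by $\hat r$ and
\begin{equation}
\hat\beta=\hat b-\sqrt{\eta/\epsilon}\;\hat c .
\end{equation}
The mode that takes part in the interaction is
\begin{equation}
\hat a=\sqrt{\eta_1}\,\hat b+\gamma_c\hat c+\gamma_r\hat r,
\quad
\gamma_c=(1-\eta_1)\sqrt{\eta_2/\epsilon}\,,
\end{equation}
with real $\gamma_r$.
The value of $\gamma_c$ follows from
$[\hat a_{\rm out},\hat a^\dagger]=\sqrt{\eta_2}$.

In Eq.~\eqref{purification}, we take $\Psi=\psi\otimes|0\rangle$ and
\begin{align}
\hat h&=\eta_1^2\,\no{H(\hat\beta)}
+\eta_1^{3/2}\gamma_r\sum_j
\big[\hat r_j^\dagger\,\no{\partial_jW(\hat\beta)}+{\rm h.c.}\big],
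\nonumber\\
H&=W\left[1+\frac2{\eta_1}\Big(1-\frac{|\alpha|^2}n\Big)\right].
\end{align}
This operator is Hermitian and acts only on the lost modes.
Both $\hat c$ and $\hat r$ annihilate $\Psi$, so we can expand
$(\hat W-\hat h)\Psi$ in powers of $\hat c^\dagger$ and $\hat r^\dagger$.
Terms of second or higher order have norm $\ord(n)$.

At zeroth order, we use
$\no{W|\hat b|^2}\psi=(n-2)\no{W}\psi$, with $W=W(\hat b)$.
It shows that $(\no{W}-\no{H})\psi$ has norm $\ord(n)$ as well.
At first order, the terms in $\hat r^\dagger$ cancel.
The coefficient of $\hat c_j^\dagger$ is
$\eta_1^{3/2}\sqrt{\eta_2/\epsilon}$ times the normally ordered form of
\begin{equation}
(1-\eta_1)\partial_jW+\eta_1\partial_jH
=\tilde V_j+2\Big(1-\frac{|\alpha|^2}n\Big)\partial_jW,
\end{equation}
where $\tilde V_j=\partial_jW-2W\alpha_j/n$.
The last term acts on $\psi$ as $(4/n)\no{\partial_jW}$ and has norm
$\ord(\sqrt n)$.
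Altogether,
\begin{equation}
(\hat W-\hat h)\Psi=\eta_1^{3/2}\sqrt{\frac{\eta_2}\epsilon}
\sum_j\hat c_j^\dagger\,\no{\tilde V_j(\hat b)}\Psi+\ord(n).
\end{equation}

After reordering, the squared norm of the sum is
$\int Q|\tilde V|^2+\ord(n^2)$.
Since $V$ is orthogonal to $\alpha$, we have
\begin{equation}
|\tilde V|^2=|V|^2+\frac{4W^2(|\alpha|^2-n)^2}{n^2|\alpha|^2}\,.
\end{equation}
The first term is at most $\mu^2|\alpha|^6$, whose mean is
$\mu^2n^3+\ord(n^2)$.
The second has mean $\ord(n^2)$ because $W\leq M|\alpha|^4$.
Equation~\eqref{purification} now gives
\begin{equation}
{\cal F}\leq\frac{4\eta_1^3\eta_2\,\mu^2n^3}{\epsilon}+\ord(n^{5/2}).
\end{equation}
Averaging over $n$ completes the proof of Eq.~\eqref{lossy}.

\begin{thebibliography}{99}

\bibitem{HE}
W.~Heisenberg and H.~Euler, Z. Phys. {\bf 98}, 714 (1936);
J.~Schwinger, Phys. Rev. {\bf 82}, 664 (1951).

\bibitem{Fedotov}
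A.~Fedotov {\em et al.}, Phys. Rep. {\bf 1010}, 1 (2023).

\bibitem{PVLAS}
A.~Ejlli {\em et al.}, Phys. Rep. {\bf 871}, 1 (2020).

\bibitem{Matheron}
A.~Matheron {\em et al.}, arXiv:2611.04531.

\bibitem{Lundstrom}
E.~Lundstr\"om {\em et al.}, Phys. Rev. Lett. {\bf 96}, 083602 (2006).

\bibitem{GKK}
H.~Gies, F.~Karbstein, and L.~Klar, arXiv:2205.15684.

\bibitem{Valial}
M.~Valialshchikov {\em et al.},
{\em Numerical optimization of quantum vacuum signals}, arXiv:2405.03317.

\bibitem{Dipole}
M.~Valialshchikov, F.~Karbstein, D.~Seipt, and M.~Zepf, arXiv:2510.11764.

\bibitem{Mehdi}
Z.~Mehdi, J.~J.~Hope, and S.~A.~Haine, arXiv:2609.03314.

\bibitem{Arakcheev}
A.~Arakcheev, N.~Barkai, A.~Vasilyev, and O.~Schwartz, arXiv:2605.08359.

\bibitem{AKSS}
N.~Ahmadiniaz, C.~Kohlf\"urst, R.~Shaisultanov, and R.~Sch\"utzhold,
{\em Classical versus non-classical photon states for detecting vacuum
non-linearity}, arXiv:2608.21361.

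\bibitem{Escher}
B.~M.~Escher, R.~L.~de~Matos Filho, and L.~Davidovich,
Nat. Phys. {\bf 7}, 406 (2011).

\bibitem{DBS}
R.~Demkowicz-Dobrza\'nski, K.~Banaszek, and R.~Schnabel,
Phys. Rev. A {\bf 88}, 041802(R) (2013).

\bibitem{Boixo}
S.~Boixo, S.~T.~Flammia, C.~M.~Caves, and J.~M.~Geremia,
Phys. Rev. Lett. {\bf 98}, 090401 (2007);
S.~Boixo {\em et al.}, Phys. Rev. A {\bf 77}, 012317 (2008).

\bibitem{Zwierz}
M.~Zwierz and H.~M.~Wiseman, arXiv:1309.2039.

\bibitem{Czajkowski}
J.~Czajkowski, K.~Paw{\l}owski, and R.~Demkowicz-Dobrza\'nski,
arXiv:1810.03651.

\bibitem{KS}
F.~Karbstein and R.~Shaisultanov, Phys. Rev. D {\bf 91}, 113002 (2015).

\bibitem{BC}
S.~L.~Braunstein and C.~M.~Caves, Phys. Rev. Lett. {\bf 72}, 3439 (1994).

\bibitem{GRR}
A.~Garsia, E.~Rodemich, and H.~Rumsey, J. Math. Mech. {\bf 18}, 805 (1969).

\bibitem{Caves}
C.~M.~Caves, Phys. Rev. D {\bf 23}, 1693 (1981).

\bibitem{Bassett}
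I.~M.~Bassett, Opt. Acta {\bf 33}, 279 (1986).

\bibitem{Foschi}
D.~Foschi, J. Funct. Anal. {\bf 268}, 690 (2015), arXiv:1310.2510.

\end{thebibliography}

\end{document}
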